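\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}
\title{The Kodama State for Real Values of the Immirzi Parameter: Existence and Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kodama state requires the self-dual values $\beta=\pm i$ of the Immirzi parameter. The extensions proposed for real $\beta$ hold the spin connection fixed, although it is a function of the triad operator. We construct, for every $\beta\neq0$, a functional of the Ashtekar-Barbero connection alone that solves the Lorentzian constraints with this dependence included, to all orders in spatial gradients. It is unique once its Chern-Simons level is fixed, and at $\beta=\pm i$ it is the Kodama state. For real $\beta$ its phase is the expansion of a closed formula, evaluated on a family of exact real spacetimes that contains de Sitter space. We prove that no local functional of finite order can replace it. The state solves the quantum constraints exactly in an anomaly-free version of the $\delta(0)=0$ prescription, and it extends to all orders in $\hbar$ in any local regularization that preserves the constraint algebra. For real $\beta$ it is CPT invariant, it is invariant under large gauge transformations at integer level, and each graviton mode is delta-function normalizable in the physical inner product of the linearized theory.
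\end{abstract}

\section{Introduction}

The exponential of the Chern-Simons functional solves the constraints of gravity with a positive cosmological constant, and de Sitter space is among the solutions it describes \cite{Kodama,Smolin}. This state, due to Kodama, is written in self-dual variables, while Loop Quantum Gravity uses the real Ashtekar-Barbero connection \cite{Barbero,Holst}. The self-dual state also violates CPT, is rescaled by large gauge transformations, and fails to be normalizable in one graviton helicity \cite{Witten,FS}. Randono \cite{R0} proposed an extension to arbitrary Immirzi parameter $\beta$ which is a pure phase for real $\beta$, and argued that it is free of these defects.

That functional depends on the spin connection $\Gamma$ as well as on the connection $A$, and $\Gamma$ is a function of the momentum conjugate to $A$. In \cite{R0} it is held fixed when the triad operator acts. In the sequel \cite{R1,R2} the states are labelled by a fixed three-curvature, and the curvature operator is defined to be diagonal on them. Wieland's $SL(2,\mathbb{C})$ version solves the first class constraints but not the reality conditions \cite{Wieland}. Alexandrov, Speziale and Zlosnik \cite{ASZ} pointed out that the real Chern-Simons state of Magueijo \cite{Magueijo} ceases to be a solution once $\Gamma$ is treated as an operator. Other work keeps the self-dual state and changes the representation, the inner product or the contour \cite{PG,AHF,ABKP,AB}. We know of no earlier extension of the Kodama state that solves the constraints of the real theory.

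We give such an extension here and show that it is unique among local expansions in spatial gradients. We also show that the expansion cannot terminate unless $\beta=\pm i$. Our results have three different standings. The classical solutions behind the state, and the formula for its phase, are exact. The nonlinear quantum state is a formal series in gradients, on which the constraint operators are defined precisely but for which we construct no inner product. The linearized quantum state is exact at all wavelengths and is treated in the physical Hilbert space.

The method is as follows. The equation solved in \cite{R0} says that the electric and magnetic parts of the Weyl tensor obey
\begin{equation}
\cE=\cB/\beta \label{dual}
\end{equation}
on every slice. We will see that evolution preserves this only for $\beta=\pm i$. We therefore impose (\ref{dual}) at infinity alone, and let the Einstein equations determine what holds on a finite slice. The Hamilton-Jacobi function of the resulting spacetimes is Randono's functional plus an integral of the squared Weyl tensor. Eliminating the triad then gives a functional of $A$.

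Several ingredients are known. Boundary conditions that make the stress tensor proportional to the Cotton tensor appear in anti-de Sitter holography \cite{deHaro,MO}. The Weyl-squared integral is the on-shell MacDowell-Mansouri action \cite{MM,MO}. Its relation to the generalized Kodama states was noticed in \cite{R2}, where terms quadratic in the Weyl tensor were dropped from the WKB phase. The scaling argument we use for uniqueness comes from the gradient expansion in metric variables \cite{PSS}, and the large-volume form of Wheeler-DeWitt states in those variables is described in \cite{Raju}.

\section{Constraints and the Weyl Curvature}

Let $\Sigma$ be a closed, connected, oriented three-manifold, and put $k=8\pi G$ and $H^2=\Lambda/3>0$. Our fields are $\mathbb{R}^3$-valued forms. We write $X\wedge Y$ for $X^i\wedge Y^i$, and $[X,Y]^i=\epsilon_{ijk}X^j\wedge Y^k$. The triad $e$ determines the two-form $E=\frac12[e,e]$, and the spin connection through $de+[\Gamma,e]=0$. We denote the covariant derivative and curvature of $\Gamma$ by $D$ and $R$. Components of one-forms are taken along $e^j$, and those of two-forms along $E^j$. Then
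\begin{equation}
R=(P-\tr P)E,\qquad D(Pe)=CE,\qquad [e,me]=(\tr m-m)E, \label{basic}
\end{equation}
where $P$ is the Schouten tensor, $m$ is any symmetric matrix, and $C$ is the Cotton tensor, which is symmetric, traceless and divergence free.

The Ashtekar-Barbero connection is $A=\Gamma+\beta K$, where $K$ is the extrinsic curvature one-form.\footnote{The sign of $K$ in $A$ is opposite to that of \cite{R0}, and we quote the formulas of \cite{R0,R1} in our own signs and normalization. Throughout, $\Gamma=\Gamma[E]$ and $K=(A-\Gamma)/\beta$.} Varying the torsion equation and wedging with $e$ gives $2E\wedge\delta\Gamma=d(e\wedge\delta e)$. The symplectic potential is therefore
\begin{equation}
\Theta=\frac{1}{k\beta}\int_\Sigma E\wedge\delta A=\frac1k\int_\Sigma E\wedge\delta K .
\end{equation}
The constraints are most easily written in terms of
\begin{equation}
\cE=R-\tfrac12[K,K]+H^2E,\qquad \cB=DK .
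\end{equation}

\textbf{Gauss Constraint:} $K_{ij}$ is symmetric. This also makes $\cB_{ij}$ traceless.

\textbf{Diffeomorphism Constraint:} $\cB_{ij}$ is symmetric.

\textbf{Hamiltonian Constraint:} for every lapse $N$,
\begin{equation}
\cH[N]=\frac1k\int_\Sigma N\,e\wedge\cE\approx0 . \label{Ham}
\end{equation}
This is the usual Lorentzian constraint, and it generates $\delta e=NK$. On solutions, $\cE$ and $\cB$ are the electric and magnetic parts of the Weyl tensor. A functional $S[A]$ solves the Hamilton-Jacobi equations if all three constraints vanish at $E=k\beta\,\delta S/\delta A$.

Since the curvature of $A$ is $F_A=R+\beta DK+\frac12\beta^2[K,K]$, we have the identities
\begin{align}
\cE-\cB/\beta&=F_A-(1+\beta^2)\left(DK/\beta+\tfrac12[K,K]\right)+H^2E\nonumber\\
&=-\beta^{-2}\left(F_A-(1+\beta^2)R\right)+H^2E . \label{two}
\end{align}
The first line is the operator used in \cite{R0}, and the second is the one used in \cite{R1}. Both proposals thus amount to (\ref{dual}).

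Let $Y[A]=\int(A\wedge dA+\frac13A\wedge[A,A])$, so that $\delta Y=2\int F_A\wedge\delta A$. The connections $A^\pm=\Gamma\pm iK$ satisfy $F_{A^\pm}+H^2E=\cE\pm i\cB$. For a parameter $\theta$ define
\begin{equation}
S_R=-\frac{1}{2kH^2}\sum_\pm c_\pm Y[A^\pm],\qquad c_\pm=\frac{\theta\mp i}{2}. \label{SR}
\end{equation}
For $\theta=1/\beta$ this is the phase of the state of \cite{R0}, and for $\theta=0$ it is that of \cite{Magueijo}. It will be useful to keep $\theta$ and $\beta$ independent for now. Varying (\ref{SR}) gives
\begin{equation}
\Theta=\delta S_R+\rho , \label{defect}
\end{equation}
where
\begin{align}
kH^2\rho&=\sum_\pm c_\pm\int_\Sigma(\cE\pm i\cB)\wedge\delta A^\pm\nonumber\\
&=\int_\Sigma(\cE-\theta\cB)\wedge\delta K+\int_\Sigma(\theta\cE+\cB)\wedge\delta\Gamma . \label{rho}
\end{align}
Holding $\Gamma$ fixed discards the last integral. When $\cE=\theta\cB$ its integrand is $(1+\theta^2)\cB\wedge\delta\Gamma$, so the omission is harmless at the self-dual values.

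\section{Constraints on a Finite Formula}

One might hope to repair (\ref{SR}) by adding finitely many local terms. Gravitational waves on de Sitter space show that this cannot be done.

Take $e=a(1+h)dx$ with $a=-1/(H\eta)$, where $h$ is transverse and traceless. Let $h$ be an eigenmode of the curl with eigenvalue $s$. Then $|s|$ is the wavenumber, and the sign of $s$ gives the helicity. The first order parts of $\Gamma$ and $K$ are $sh$ and $h'-h/\eta$, with a prime for $\partial_\eta$. In coordinate components, the first order parts of the other fields are
\begin{equation}
A_1=(s-\beta/\eta)h+\beta h',\quad E_1=-a^2h,\quad \cE=s^2h-h'/\eta,\quad \cB=sh' . \label{lin}
\end{equation}
The field equation is
\begin{equation}
h''-2h'/\eta+s^2h=0 . \label{wave}
\end{equation}
It implies that $w_\pm=(\cE\pm i\cB)/\eta$ obey $w_\pm'=\mp is\,w_\pm$.

\textbf{No finite formula:} \textit{Consider a set of initial data, possibly complex, which contains the flat slices of de Sitter space for an interval of $\eta$ and is preserved by evolution. Suppose that at each $\eta$ its transverse traceless linearization is one equation per mode, with coefficients polynomial in $s$. Then that equation is $w_+=0$ or $w_-=0$. If the set is the graph of a local Hamilton-Jacobi functional $S[A]$ of finite order, then $\beta=\pm i$.}

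A differential operator that is invariant under translations and rotations acts on transverse traceless tensors as a polynomial in the curl. Also, the graph of a Hamilton-Jacobi functional is tangent to the flow of the constraints. The hypothesis therefore covers every invariant local solution of finite order, polynomial or not, in the connection or the triad representation. It also allows finitely many auxiliary fields, provided their elimination leaves one equation per mode.

To prove the statement, use (\ref{lin}) to write the equation as $p_+w_++p_-w_-=0$, where $p_\pm(s,\eta)$ are polynomials in $s$, not both zero. Invariance under evolution from $\eta_1$ to $\eta_2$ gives
\begin{equation}
p_+(s,\eta_1)\,p_-(s,\eta_2)\,e^{2is(\eta_2-\eta_1)}=p_+(s,\eta_2)\,p_-(s,\eta_1).
\end{equation}
The exponential is not a rational function of $s$, so both sides vanish identically. If $p_+(\cdot,\eta_1)\neq0$, then $p_-(\cdot,\eta_2)=0$. Hence $p_+(\cdot,\eta_2)\neq0$, and so $p_-(\cdot,\eta_1)=0$. Thus the equation is $w_+=0$ at all times, or else it is $w_-=0$ at all times.

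In the first case put $x=s\eta$. Solving for $h'$ and using (\ref{lin}) gives
\begin{equation}
E_1=-\frac{a^2\eta\,(1-ix)}{(\beta-i)(x^2+ix)-\beta}\,A_1 .
\end{equation}
For a functional of finite order the coefficient must be a polynomial in $x$, which forces $\beta=i$. The second case gives $\beta=-i$ in the same way. This completes the proof.

Neither $w_+=0$ nor $w_-=0$ has a nonzero real solution, so no pure phase state of finite order has de Sitter space as a classical limit. Moreover, $\cE=\theta\cB$ is not preserved by evolution unless $\theta=\pm i$. The equation (\ref{dual}) must therefore be weakened.

\section{Duality at Infinity}

We use the following theorem of Friedrich \cite{Friedrich}, in the coordinates of \cite{Starobinsky,FG}. Given a smooth metric $\hat q_0$ on $\Sigma$ and a smooth transverse traceless tensor $\tau$, there is a unique solution of the vacuum equations with cosmological constant $\Lambda$ of the form
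\begin{equation}
g=\frac{-d\eta^2+\hat q(\eta)}{H^2\eta^2},\qquad \hat q(\eta)=\hat q_0+\eta^2P+\eta^3\tau+O(\eta^4), \label{FG}
\end{equation}
for small negative $\eta$, with $\hat q$ smooth up to $\eta=0$. Here $P$ is the Schouten tensor of $\hat q_0$. The solution is obtained from a symmetric hyperbolic system and depends smoothly on parameters in the data. The coefficient of $\eta^n$ is a universal covariant expression in $\hat q_0$ and $\tau$ containing $n$ derivatives, if $\tau$ is counted as three.

Choose a triad $\hat e_0$ for $\hat q_0$ and transport it parallel along $\partial_\eta$, so that
\begin{equation}
\hat e=\left(1+\tfrac12\eta^2P+\tfrac12\eta^3\tau+O(\eta^4)\right)\hat e_0,\qquad
e=-\frac{\hat e}{H\eta},\qquad K=-\frac{\hat e}{\eta}+\hat e' . \label{frame}
\end{equation}
Then $\cE=R+[\hat e,\hat e']/\eta-\frac12[\hat e',\hat e']$ and $\cB=D\hat e'$. By (\ref{basic}) the terms of order $\eta^0$ cancel, leaving
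\begin{equation}
\cE=-\tfrac32\eta\,\tau\hat E_0+O(\eta^2),\qquad \cB=\eta\,C\hat E_0+O(\eta^2). \label{asym}
\end{equation}
The Cotton tensor is transverse and traceless, so for real $\theta$ we may choose
\begin{equation}
\tau=-\tfrac23\theta\,C,\qquad\text{equivalently}\qquad \cE-\theta\cB=O(\eta^2). \label{bc}
\end{equation}
This gives one real Lorentzian spacetime for each conformal structure on $\Sigma$. A conformally flat structure gives a spacetime that is locally de Sitter.

\textbf{Exact action:} \textit{On the spacetimes (\ref{bc}), let $M$ be the region between a slice of constant $\eta$ and infinity, and set}
\begin{equation}
S_\theta=S_R+\frac{1}{kH^2}\int_M\left(\cE_{ij}\cE_{ij}-\cB_{ij}\cB_{ij}-2\theta\,\cE_{ij}\cB_{ij}\right)dV . \label{exact}
\end{equation}
\textit{The integral converges, and $\Theta=\delta S_\theta$ for every variation of $\hat e_0$.}

By (\ref{asym}) the orthonormal components of $\cE$ and $\cB$ are $O(\eta^3)$, while $dV$ grows as $\eta^{-4}$. The integrand is thus $O(\eta^2)$ and smooth up to $\eta=0$.

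For the variation, let $t$ be proper time and introduce the spacetime two-forms $\Pi^\pm=E\mp i\,dt\wedge e$. They satisfy
\begin{equation}
\Pi^{\pm i}\wedge\Pi^{\pm j}=\mp2i\,\delta^{ij}\,dV . \label{simple}
\end{equation}
Regard $A^\pm$ as spacetime connections in temporal gauge, with curvature $\mathbf{F}^\pm$ and covariant derivative $\mathbf{D}^\pm$. In Plebanski's form \cite{Plebanski}, the Einstein equations state that $\mathbf{D}^\pm\Pi^\pm=0$ and
\begin{equation}
W^\pm\equiv\mathbf{F}^\pm+H^2\Pi^\pm=(\cE\pm i\cB)\Pi^\pm ,
\end{equation}
with the matrices $\cE\pm i\cB$ symmetric and traceless. It follows that $\mathbf{D}^\pm W^\pm=0$. Also $W^\pm\wedge\delta\Pi^\pm=0$, because the variation of (\ref{simple}) is pure trace. Hence
\begin{equation}
\delta(W^\pm\wedge W^\pm)=2W^\pm\wedge(\mathbf{D}^\pm\delta A^\pm+H^2\delta\Pi^\pm)=2\,d(W^\pm\wedge\delta A^\pm).
\end{equation}
Integrating over $M$ and comparing with (\ref{rho}),
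\begin{equation}
\rho(\eta)=\lim_{\eta'\to0}\rho(\eta')-\frac{1}{2kH^2}\,\delta\sum_\pm c_\pm\int_MW^\pm\wedge W^\pm .
\end{equation}
The limit vanishes. Indeed, in (\ref{rho}) the factor $\cE-\theta\cB=O(\eta^2)$ multiplies $\delta K=O(\eta^{-1})$, and $\theta\cE+\cB=O(\eta)$ multiplies $\delta\Gamma=O(1)$. Finally, (\ref{simple}) gives
\[
\sum_\pm c_\pm W^\pm\wedge W^\pm=-2\left(\cE_{ij}\cE_{ij}-\cB_{ij}\cB_{ij}-2\theta\,\cE_{ij}\cB_{ij}\right)dV .
\]
Substituting in (\ref{defect}) proves the claim.

\section{The Generalized Kodama State}

It remains to write (\ref{exact}) as a functional of $A$ alone. We say that an expression in a triple of one-forms has \textit{weight} $n$ if it meets three conditions. It is covariant under diffeomorphisms. It is a polynomial in the derivatives of the one-forms, with $n$ derivatives in each term. Its coefficients are rational in the one-forms, with powers of their determinant as denominators.

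A \textit{gradient series} is a formal sum of such expressions over $n\geq0$, or the integral of such a sum of three-forms. We write $O_n$ for terms of weight $n$ and higher. Covariance under dilations of the coordinates shows that an integrated term of weight $n$ is multiplied by $\lambda^{3-n}$ when its argument is multiplied by a constant $\lambda$.

We will twice need the covariant tensors of weight three that can be formed from an oriented three-metric. Such a tensor is linear in $\nabla_iP_{jk}$, which under $SO(3)$ contains spins $3,2,1,1$. Thus there is no scalar of weight three, and the only symmetric two-tensor of weight three is a multiple of $C$.

\textbf{Existence:} \textit{For all complex $\beta\neq0$ and $\theta$, there is a gradient series $S_{\beta,\theta}[A]$, defined for $\det A\neq0$, which solves the Hamilton-Jacobi equations. For real $\beta$ and $\theta$ it has real coefficients and is the asymptotic expansion of (\ref{exact}).}

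First let $\theta$ be real, and expand (\ref{frame}) and (\ref{exact}) in powers of $\eta$. With the choice (\ref{bc}), each power carries a definite number of derivatives of $\hat e_0$. By scaling, $\eta$ then appears only through $\xi=-\hat e_0/\eta$. Thus $e$, $K$ and $S_\theta$ become gradient series in $\xi$, with coefficients polynomial in $\theta$, and
\begin{equation}
He=\xi+O_2,\qquad K=\xi+O_2,\qquad A=\beta\xi+\Gamma[\xi]+O_2 .
\end{equation}
The constraints and the relation $\Theta=\delta S_\theta$ hold for all small $\eta$, so they hold weight by weight. At each weight they are identities between expressions that are polynomial in $\theta$ and rational in $\xi$ and its derivatives. They therefore remain true for complex $\theta$ and for every nondegenerate $\xi$.

Now solve the last equation for $\xi$ by iteration, starting from $\xi=A/\beta$. Each step fixes one more weight in terms of finitely many earlier terms. Substitution gives gradient series $E[A]$ and $S_{\beta,\theta}[A]$ which satisfy the constraints, and $\Theta=\delta S_\theta$ becomes $E=k\beta\,\delta S_{\beta,\theta}/\delta A$. For real parameters every step is real. On the exact solutions $\eta A$ is smooth and nondegenerate at $\eta=0$, so by Taylor's theorem truncation after weight $n$ leaves an error $O(\eta^{n-2})$. This proves existence.

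For real $\beta$ and $\det(A/\beta)>0$ the data are expanding. For $\det(A/\beta)<0$ the positively oriented triad is obtained by $H\to-H$, and the data are contracting. The same series covers both regions.

\textbf{Uniqueness:} \textit{Every gradient series that solves the Hamilton-Jacobi equations, and whose triad is nondegenerate at weight zero, has the same variation as $S_{\beta,\theta}$ for exactly one $\theta$.}

By covariance, the weight zero term is a multiple of $\int A\wedge[A,A]$. The constraint (\ref{Ham}) fixes the multiple, so that $He=A/\beta+O_1$. We can then invert, and write $K$ as a gradient series in $e$ beginning with $He$. The Gauss constraint makes $S$ invariant under infinitesimal gauge transformations, so each term of $K_{ij}$ is a symmetric tensor built covariantly from the metric. In addition, $\int K\wedge\delta E=\delta(\int K\wedge E-kS)$ is an exact variation.

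Suppose that two solutions first differ at weight $n\geq1$, by a term $\Delta$ in $K$. The weight $n$ part of (\ref{Ham}) gives $\tr\Delta=0$. Exactness gives $\int\Delta\wedge\delta E=\delta\sigma$, with $\sigma$ of weight $n$. Taking $\delta e=e$ we find
\begin{equation}
(3-n)\sigma=2\int_\Sigma\Delta\wedge E=0 .
\end{equation}
Thus $\Delta=0$ unless $n=3$, in which case $\Delta$ is a multiple of $Ce$. On the other hand, (\ref{frame}) and (\ref{bc}) show that our solutions have
\begin{equation}
K=\left(H-P/H-\theta C/H^2\right)e+O_4 ,
\end{equation}
with $P$ and $C$ now computed from $e$. Exactly one $\theta$ matches the given solution at weight three, and the two then agree at every weight. This proves uniqueness.

The parameter $\theta$ is the Chern-Simons level. A gauge transformation of winding number $n$ shifts both $Y[A^\pm]$ by $16\pi^2n$ and leaves the integral in (\ref{exact}) unchanged, so
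\begin{equation}
S_\theta\to S_\theta-\frac{8\pi^2n\,\theta}{kH^2}. \label{large}
\end{equation}
We choose the level of \cite{R0}, and define the generalized Kodama state by
\begin{equation}
\Psi_\beta[A]=\exp\left(iS_\beta[A]/\hbar\right),\qquad S_\beta=S_{\beta,1/\beta}.
\end{equation}
For $\beta=\pm i$, the Kodama functional $-Y[A]/(2k\beta H^2)$ is a solution of the kind just classified. It obeys $\cE=\cB/\beta$, so it has $\theta=1/\beta$. By uniqueness, $\Psi_{\pm i}$ is the Kodama state up to normalization. For every other $\beta$, Section 3 shows that the series does not terminate.

The first terms have a simple form. Define a triad $b=A/\beta+O_1$ from the curvature of $A$ by
\begin{equation}
F_A=\tfrac12\beta^2[b,b],
\end{equation}
and let $\Gamma_b$ and $R_b$ be its spin connection and curvature. Condition (\ref{bc}) says that $\cE-\cB/\beta=O_4$, so (\ref{two}) gives
\[
\beta^2H^2E=F_A-(1+\beta^2)R+O_4 .
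\]
Hence $b=He+O_2$, $R=R_b+O_4$ and $A=\Gamma_b+\beta b+O_2$. It follows that
\[
k\beta^3H^2\,\delta S_\beta=\int F_A\wedge\delta A-(1+\beta^2)\int R_b\wedge(\delta\Gamma_b+\beta\,\delta b)+O_4 .
\]
Since $\delta\int b\wedge R_b=\int\delta b\wedge R_b$, this integrates, up to a constant, to
\begin{equation}
S_\beta[A]=\frac{3}{2k\Lambda\beta^3}\left\{Y[A]-(1+\beta^2)\left(Y[\Gamma_b]+2\beta\int_\Sigma b\wedge R_b\right)\right\}+O_4 . \label{first}
\end{equation}
The leading corrections to the Chern-Simons functional are the Einstein-Hilbert and gravitational Chern-Simons actions of the metric defined by $F_A$. The expression resembles that of \cite{R1,R2}, but the fixed background triad used there is now determined by $A$ and is varied with it.

\section{Quantum Constraints}

For $\beta\neq\pm i$ the Hamiltonian constraint contains $\Gamma[\hat E]$, and this operator needs a definition. We first give one, and then show that the existence of the state does not depend on that choice.

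By a local functional we now mean a series as above, except that the coefficients may also depend smoothly on position, as they do when a lapse is present. Let $U(A,E)$ be an integral over $\Sigma$ of a local expression on phase space, such as a smeared constraint. For a local functional $S$ with the same leading term as $S_\beta$, put $U(S)=U(A,k\beta\,\delta S/\delta A)$. The leading triad is nondegenerate, so $U(S)$ is again a local functional, even when $U$ contains $\Gamma[E]$. We define
\begin{equation}
\hat U\,e^{iS/\hbar}=U(S)\,e^{iS/\hbar}. \label{op}
\end{equation}
We extend $\hat U$ to formal products $\sigma_1\cdots\sigma_m\,e^{iS/\hbar}$ of local functionals by substituting $S+\sum t_j\sigma_j$ in (\ref{op}) and differentiating at $t_j=0$. Then $\hat A$ acts by multiplication and $\hat E=-i\hbar k\beta\,\delta/\delta A$. For polynomial $U$ the rule places all triads on the right, and drops repeated derivatives of a single local functional at one point. It is a precise form of DeWitt's prescription $\delta(0)=0$ \cite{DeWitt}.

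\textbf{Absence of anomalies:} \textit{On these states $[\hat U,\hat V]=i\hbar\,\widehat{\{U,V\}}$, and $\Psi_\beta$ is annihilated by all of the constraints.}

Write $U'(S)\cdot\sigma$ for the derivative of $U(S+t\sigma)$ at $t=0$. The definition gives
\begin{equation}
\hat U\hat V\,e^{iS/\hbar}=\left(U(S)V(S)-i\hbar\,U'(S)\cdot V(S)\right)e^{iS/\hbar}. \label{prod}
\end{equation}
In condensed notation, with subscripts for functional derivatives,
\[
U'(S)\cdot V(S)=k\beta\,U_E\left(V_A+k\beta\,S_{AA}V_E\right).
\]
The term containing $S_{AA}$ is symmetric in $U$ and $V$. The antisymmetric part is therefore
\[
U'(S)\cdot V(S)-V'(S)\cdot U(S)=-\{U,V\}(S).
\]
This proves the commutation relation on exponentials, and differentiation in the $t_j$ proves it on all states. The second claim follows from (\ref{op}) and the Hamilton-Jacobi equations.

Setting $\delta(0)=0$ is open to criticism \cite{TW}, and regularizations that replace the coincident derivatives by finite local terms have also been studied \cite{HMS,BK}. We therefore consider any operator of the form
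\begin{equation}
\hat\cH[N]\,e^{iS/\hbar}=\cH_N(S)\,e^{iS/\hbar},\qquad \cH_N=\cH_N^{(0)}+\hbar\,\cH_N^{(1)}+\cdots .
\end{equation}
Here $\cH_N^{(0)}$ is the classical expression, and each $\cH_N^{(j)}$ sends local functionals to local functionals and has a Taylor expansion in $S$. Call $S=S_\beta+\hbar S^{(1)}+\cdots$ \textit{invariant} if each $S^{(j)}$ is a gradient series invariant under infinitesimal gauge transformations. Such an $S$ solves the Gauss and diffeomorphism constraints. We call the regularization \textit{consistent} if two conditions hold for every invariant $S$:
\begin{enumerate}
\item[(i)] $\cH_N(S)=\int Nc$, where each order of $c$ in $\hbar$ is a gauge invariant gradient series of three-forms.
\item[(ii)] $\cH_N'(S)\cdot\cH_M(S)=\cH_M'(S)\cdot\cH_N(S)$.
\end{enumerate}
The first condition is covariance. By the computation (\ref{prod}), the second says that $[\hat\cH[N],\hat\cH[M]]$ annihilates invariant states, as the Dirac algebra requires. The prescription (\ref{op}) is one consistent regularization.

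\textbf{All orders in $\hbar$:} \textit{In every consistent regularization there is an invariant $S=S_\beta+O(\hbar)$ with $\hat\cH[N]e^{iS/\hbar}=0$ for all $N$. At fixed level its variation is unique.}

Suppose that $\cH_N(S)=\hbar^j\int Nc+O(\hbar^{j+1})$ for some $j\geq1$. Adding $\hbar^j\sigma$ to $S$ changes the leading term by $\hbar^j\delta_N\sigma$, where $\delta_N$ is the derivative along the classical evolution generated by $S_\beta$. Express all functionals in terms of $e$, using the invertible series $E[A]$. Then
\[
\delta_Ne=NK[e]=NHe+O_2 ,
\]
so the leading part $\delta^0_N$ of $\delta_N$ is a Weyl rescaling.

At order $\hbar^j$, condition (ii) reads $\delta_N\int Mc=\delta_M\int Nc$. Let $c_n$ be the nonzero term of lowest weight in $c$. Taking $M=1$ gives
\begin{equation}
\delta^0_N\int c_n=(3-n)H\int Nc_n .
\end{equation}
There is no scalar of weight three, so $n\neq3$. The choice $\sigma=-\int c_n/((3-n)H)$ then removes $c_n$. It alters only higher weights and higher orders in $\hbar$, and it leaves $S$ invariant. Induction on $n$, and then on $j$, produces the solution.

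For uniqueness, let $\sigma$ be the leading term in the difference of two solutions, and let $n$ be its weight. Then $\delta_N^0\sigma=0$, and taking $N=1$ gives $n=3$. The variation of $\sigma$ is therefore a multiple of the Cotton tensor. Thus $\sigma$ is a multiple of $Y[\Gamma]$ plus a constant, and a nonzero multiple would change the level.

\section{Real Values of the Immirzi Parameter}

We return to $\Psi_\beta$ and take $\beta$ real, so that the state is a pure phase. By (\ref{large}), it is invariant under large $SU(2)$ gauge transformations precisely when
\begin{equation}
\frac{3}{2G\hbar\Lambda\beta}\in\mathbb{Z}.
\end{equation}
This is the condition found for the formal state in \cite{Wieland}.

The state is also CPT invariant. Charge conjugation acts trivially. Let $\phi$ be an orientation-reversing diffeomorphism, onto the mirror image of $\Sigma$ if necessary. Reflection combined with time reversal sends $e\to-\phi^*e$ and $K\to\phi^*K$, hence $A\to\phi^*A$, and it acts antilinearly. Every term of $S_\beta$ is the integral of a covariant three-form, so $S_\beta[\phi^*A]=-S_\beta[A]$. The coefficients are real, and therefore
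\begin{equation}
\overline{\Psi_\beta[\phi^*A]}=\Psi_\beta[A].
\end{equation}
This transformation exchanges the expanding and contracting regions. Reflection alone reverses the sign of $\cB$ relative to $\cE$, so it sends $\theta\to-\theta$ and is not a symmetry.

We examine normalizability in the linearized theory, where no gradient expansion is needed. On a flat torus, expand in real orthonormal eigenmodes of the curl with $s\neq0$. Each amplitude $h$ has momentum $p=a^2h'/k$ and Hamiltonian
\[
\frac{kp^2}{2a^2}+\frac{a^2s^2h^2}{2k}.
\]
The physical inner product for the mode is that of $L^2(\mathbb{R},dh)$, in which $h$ and $p$ are self-adjoint. With $x=s\eta$, equation (\ref{wave}) has the solutions
\begin{equation}
u=\cos x+x\sin x,\qquad v=\sin x-x\cos x,\qquad a^2(uv'-vu')=s^3/H^2 .
\end{equation}
By (\ref{lin}), the combination $f=u-\theta v$ has
\[
\cE=s^3\eta(\sin x+\theta\cos x),\qquad \cB=s^3\eta(\cos x-\theta\sin x),
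\]
so it is the solution selected by (\ref{bc}). Direct substitution shows that
\begin{equation}
\psi_\lambda=\frac{1}{\sqrt{2\pi\hbar f}}\exp\frac{i}{\hbar}\left(\frac{a^2f'}{2kf}h^2+\frac{\lambda h}{f}-\frac{kH^2\lambda^2v}{2s^3f}\right)
\end{equation}
solves the Schr\"odinger equation exactly for every real $\lambda$. The linearized Kodama state is $\psi_0$.

\textbf{Normalizability:} \textit{The linearized state is delta-function normalizable in every mode if and only if $\theta=1/\beta$ is real.}

For real $\theta$ the function $f$ is real, and the integral over $h$ gives
\begin{equation}
\langle\psi_\lambda|\psi_{\lambda'}\rangle=\delta(\lambda-\lambda').
\end{equation}
The $\psi_\lambda$ are the generalized eigenvectors of the conserved self-adjoint operator $fp-a^2f'h/k$, and this defines them also at the zeros of $f$. For real $\beta$ the operator $A_1$ in (\ref{lin}) is self-adjoint too, so the passage to the connection representation is unitary. If instead $\theta$ is not real, the Wronskian gives
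\begin{equation}
|\psi_0|^2\propto\exp\left(\frac{s^3\,\mathrm{Im}\,\theta}{\hbar kH^2|f|^2}\,h^2\right).
\end{equation}
This grows for one sign of $s$, whatever the value of $\Lambda$. At $\theta=\pm i$ it is the divergence of \cite{Witten,FS}.\footnote{Normalizability at super-Planckian $\Lambda$ is obtained in \cite{ABKP} with a different measure on the perturbations.}

The same solution sums the gradient series at quadratic order. Setting $h=f$ in (\ref{lin}), with $\theta=1/\beta$, gives $E_1=QA_1$, where
\begin{equation}
Q=\frac{1}{H^2\eta}\,\frac{\beta u-v}{\beta^2\cos x-\beta\sin x+(1+\beta^2)xv}. \label{Q}
\end{equation}
At $\beta=\pm i$ this collapses to the Chern-Simons kernel $-(x\pm i)/(H^2\eta)$. For general $\beta$ its expansion is
\[
Q=\frac{x+\beta}{\beta^2H^2\eta}\left(1+\frac{1+\beta^2}{\beta^2}x^2\right)+O(x^4),
\]
which agrees with the linearization of (\ref{first}). For real $\beta$, (\ref{Q}) has poles at real $x$. They are caustics, at which the wave function of that mode is a delta function of $A_1$. The gradient series is therefore a long-wavelength expansion, although both the classical family and the linearized state exist at all wavelengths.

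\section{Concluding Remarks}

The Kodama state has a unique local extension to real Immirzi parameter at the level proposed in \cite{R0}. The extension keeps the condition $\cE=\cB/\beta$ only at infinity. Its phase is the earlier functional completed by the Weyl term in (\ref{exact}), and it contains arbitrarily many derivatives of the connection, as any solution must. It has de Sitter space among its classical solutions, it is CPT invariant, and it is invariant under large gauge transformations at integer level. Its delta-function normalizability holds in the linearized theory.

Some questions remain open. The state is the analogue of a plane wave, and we do not claim that it is a ground state. In each mode the Bunch-Davies vacuum is a superposition of the $\psi_\lambda$. Beyond linear order, a physical inner product is still needed. We also do not know whether a regularization in terms of holonomies and fluxes meets conditions (i) and (ii), or whether $\Psi_\beta$ has a loop transform. Since the state is not a pure Chern-Simons exponential, there is no reason to expect that transform to be the Kauffman bracket.

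\end{document}
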